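\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Splitting perfect colorings of Hamming graphs face by face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the splitting construction of perfect $2$-colorings of Hamming graphs due to Bespalov, Krotov, Matiushev, Taranenko, and Vorob'ev. Every face of a color is split by one equation, and a single count of neighbors yields all three variants of the construction. The same count proves their second splitting construction, which enlarges the alphabet. Our statement is somewhat stronger than the original one; for example, it gives perfect $(17,15)$- and $(21,11)$-colorings of $H(12,4)$.
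\end{abstract}

\section{Introduction}

A coloring of the vertices of a graph is \emph{perfect} if the number of neighbors of color $j$ of a vertex of color $i$ depends only on $i$ and $j$. The colors are then said to form an \emph{equitable partition}. A perfect coloring with two colors is a \emph{$(b,c)$-coloring} if each vertex of the first color has $b$ neighbors of the second, and each vertex of the second color has $c$ neighbors of the first.

Fon-Der-Flaass~\cite{FDF} found a recursive construction of $(b,c)$-colorings of the hypercube that changes the ratio $b:c$. Bespalov, Krotov, Matiushev, Taranenko, and Vorob'ev~\cite{BKMTV} extended it to the Hamming graphs $H(n,q)$, for every $q$ such that $H(q+1,q)$ has a $1$-perfect code. This \emph{splitting construction} \cite[Theorems~4.13 and~4.14]{BKMTV} is their main construction, and it is the result we reprove. It has three variants. The original proof decomposes $H(q,q)$ into MDS codes on two levels and uses quasigroups to build three different intermediate colorings, one with $2q$ colors and two with $q+1$ colors. It then determines their quotient matrices and passes them to two versions of a further construction, called invasion.

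Our proof has no intermediate colorings and no invasion step, and it does not separate the variants. We split the preimage of one face at a time, by an equation that involves an adjustable number $r$ of plain coordinates. We count only the neighbors that a set has from outside. The count shows that the right value is $r=k(q-1)-\theta$, where $k$ is the dimension of the face and $\theta$ is the second eigenvalue. The numerical hypotheses of all three variants are special cases of the requirement that $r$ coordinates can be chosen.

Several ingredients are not ours. The division of a word into blocks of length $q$, the two labels of a block, and the special treatment of the free directions of a face come from~\cite{BKMTV}, which in turn follows~\cite{FDF}. Block labelings of this kind are familiar from concatenation constructions of perfect codes~\cite{Phelps}; for prime powers $q$, a linear formula for the labels is given in~\cite[Section~2.2]{Kro:deg}. Merging cells of an equitable partition with one nontrivial eigenvalue is a known device \cite[Corollary~2.3]{BCGG}. Everything we use is proved below, except for the existence of Hamming codes. For general accounts of the subject, see~\cite{KroPot,Potapov}. We have not consulted the full texts of these two works, and our comparisons refer to~\cite{BKMTV}.

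Section~\ref{s:pre} fixes the notation. Section~\ref{s:constr} contains the proof of the splitting construction and then applies the same count to the second splitting construction of~\cite{BKMTV}. In Section~\ref{s:param}, we recover the admissibility theorems of~\cite{BKMTV} and improve four lines of its table for $q=4$.

\section{Notation and simple observations}\label{s:pre}

For $q\ge2$, the vertices of the \emph{Hamming graph} $H(n,q)$ are the words in $\Z_q^n$, and two words are adjacent if they differ in exactly one position. A \emph{$k$-face} is the set of words with prescribed symbols in $n-k$ \emph{fixed positions}. Thus $0$-faces are single vertices; $1$-faces are called \emph{lines}. A \emph{$1$-perfect code} is a set that meets every ball of radius $1$ exactly once, so its words are at mutual distance at least $3$.

We call a partition of the vertex set of $H(n,q)$ \emph{weighted} if each cell $P$ has a positive integer \emph{weight} $w$ such that
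\[
\text{every vertex outside $P$ has exactly $w$ neighbors in $P$.}
\]
A set with this property is automatically nonempty. If $W$ is the sum of all weights, then $\theta=n(q-1)-W$ is the \emph{second eigenvalue} of the partition. (Weighted partitions are the $\theta$-equitable partitions of~\cite{BCGG}.) A vertex of $P$ has $W-w$ neighbors in the other cells, and hence
\begin{equation}\label{eq:inside}
\text{every vertex of $P$ has exactly $w+\theta$ neighbors in $P$.}
\end{equation}
A $(b,c)$-coloring is the same thing as a weighted partition into two cells, the first of weight $c$ and the second of weight $b$.

\begin{lemma}\label{l:merge}
In a weighted partition of total weight $W$, a union of cells of total weight $w$, where $0<w<W$, is the first color of a $(W-w,w)$-coloring.
\end{lemma}

\begin{proof}
A vertex outside the union has $w$ neighbors in it. A vertex of the union has $W-w$ neighbors in the remaining cells.
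\end{proof}

\section{Constructions of perfect colorings}\label{s:constr}

\subsection{Labels from a $1$-perfect code}

\begin{lemma}\label{l:label}
If $H(q+1,q)$ has a $1$-perfect code, then there are maps $h,\lambda\colon\Z_q^q\to\Z_q$ such that, on the neighbors of any vertex $y$ of $H(q,q)$, the pair $(h,\lambda)$ takes exactly the values $(\alpha,\beta)$ with $\alpha\ne h(y)$, each of them once.
\end{lemma}

\begin{proof}
Let $C$ be the code. The $q^2$ translates $C+(\alpha,0,\ldots,0,\beta)$ are $1$-perfect codes, and they are disjoint because $C$ has distance at least $3$. A ball of radius $1$ has $q^2$ vertices, so it consists of one vertex from each translate. Let $(h(y),\lambda(y))$ be the index $(\alpha,\beta)$ of the translate containing $(y,0)$. In the ball centered at $(y,0)$, the $q$ vertices $(y,*)$ account for the translates with $\alpha=h(y)$. The other vertices of the ball are the words $(y',0)$ with $y'$ adjacent to $y$.
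\end{proof}

\subsection{Splitting construction I}

\begin{theorem}\label{th:main}
Suppose that $H(q+1,q)$ has a $1$-perfect code. Take a weighted partition of $H(n,q)$ with second eigenvalue $\theta$, and integers $k,m\ge0$ such that
\[
-k-m\le\theta\le k(q-1).
\]
Mark any cells that can be partitioned into $k$-faces. Then $H(qn+m,q)$ has a weighted partition with $q$ cells of weight $w$ for each marked cell of weight $w$, and one cell of weight $qw$ for each unmarked cell of weight $w$. Its second eigenvalue is $q\theta+m(q-1)$.
\end{theorem}

\begin{proof}
Write a vertex of $H(qn+m,q)$ as $v=(y^1,\ldots,y^n,z)$ with blocks $y^i\in\Z_q^q$ and $z\in\Z_q^m$, and put
\[
X(v)=(h(y^1),\ldots,h(y^n)).
\]
Changing a coordinate of $z$ preserves $X(v)$, while changing a coordinate of $y^i$ changes $X(v)$ exactly in position $i$. By Lemma~\ref{l:label},
\begin{itemize}
\item[$(*)$] if $x$ differs from $X(v)$ exactly in position $i$, then $v$ has $q$ neighbors in $X^{-1}(x)$; they differ from $v$ only in the $i$th block, and $\lambda$ of this block takes every value once on them.
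\end{itemize}
So, for an unmarked cell $P$ of weight $w$, the set $X^{-1}(P)$ serves as a cell of weight $qw$.

Let $P$ be a marked cell of weight $w$, with a chosen partition into $k$-faces. Put $r=k(q-1)-\theta$; the hypothesis says that $0\le r\le qk+m$. Let $\Gamma$ be one of the faces and $I$ the set of its fixed positions. There are $qk+m$ coordinates outside the blocks $y^i$, $i\in I$. Choose $r$ of them, $u_1,\ldots,u_r$, and split $X^{-1}(\Gamma)$ into the sets
\begin{equation}\label{eq:split}
\Gamma_t=\Big\{v\in X^{-1}(\Gamma)\ \Big|\ \sum_{i\in I}\lambda(y^i)+u_1+\dots+u_r=t\Big\},\qquad t\in\Z_q.
\end{equation}
Consider a vertex $v\notin\Gamma_t$.
\begin{itemize}
\item[(a)] \emph{If $X(v)\notin\Gamma$, then $v$ has as many neighbors in $\Gamma_t$ as $X(v)$ has in $\Gamma$.} Indeed, a neighbor $x\in\Gamma$ of $X(v)$ differs from $X(v)$ in a position from $I$. By $(*)$, exactly one neighbor of $v$ in $X^{-1}(x)$ satisfies the equation in~\eqref{eq:split}.
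\item[(b)] \emph{If $X(v)\in\Gamma$, then $v$ has $r$ neighbors in $\Gamma_t$.} Indeed, a change of one coordinate keeps $X(v)$ in $\Gamma$ exactly when it is made outside the blocks $y^i$, $i\in I$. To satisfy the equation we must therefore change one of $u_1,\ldots,u_r$, and for each of them exactly one new value works.
\end{itemize}

Let $P_t$ be the union of the sets $\Gamma_t$ over all faces $\Gamma$ of the partition of $P$, and let $v\notin P_t$. If $X(v)\notin P$, then $v$ has $w$ neighbors in $P_t$ by (a). Otherwise, by~\eqref{eq:inside}, $X(v)$ has $w+\theta$ neighbors in $P$, of which $k(q-1)$ lie in its own face. By (a) and (b), the number of neighbors of $v$ in $P_t$ is then
\begin{equation}\label{eq:count}
w+\theta-k(q-1)+r=w.
\end{equation}
Thus $X^{-1}(P)$ is split into $q$ cells $P_t$ of weight $w$.

The total weight $n(q-1)-\theta$ has been multiplied by $q$, which gives the stated eigenvalue.
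\end{proof}

The three variants of the splitting construction are three choices of $k$ and $m$.

\begin{corollary}[{\cite[Theorems~4.13 and~4.14]{BKMTV}}]\label{c:main}
Suppose that $H(q+1,q)$ has a $1$-perfect code and that $f$ is a $(b,c)$-coloring of $H(n,q)$ with second eigenvalue $\theta$.
\begin{enumerate}
\item If $\theta\le0$, then $H(qn-\theta,q)$ has a $(q(b+c)-c\tau_1-b\tau_2,\;c\tau_1+b\tau_2)$-coloring for all $\tau_1,\tau_2\in\{0,\ldots,q\}$ with $\tau_1+\tau_2\ne0,2q$. Its second eigenvalue is $\theta$.
\end{enumerate}
Suppose further that the first color of $f$ can be partitioned into $k$-faces, and let $\tau\in\{1,\ldots,q\}$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\theta+k\le0$, then $H(qn-\theta-k,q)$ has a $(q(b+c)-\tau c,\;\tau c)$-coloring. Its second eigenvalue is $\theta-k(q-1)$.
\item If $\theta\le k(q-1)$, then $H(qn-\theta+k(q-1),q)$ has a $(q(b+c)-\tau c,\;\tau c)$-coloring. Its second eigenvalue is $\theta+k(q-1)^2$.
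\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{th:main} and then Lemma~\ref{l:merge}. For (1), take $k=0$ and $m=-\theta$, mark both colors, and merge $\tau_1$ cells of weight $c$ with $\tau_2$ cells of weight $b$. For (2) and (3), take $m=-\theta-k$ and $m=k(q-1)-\theta$ respectively, mark the first color, and merge $\tau$ cells of weight $c$.
\end{proof}

\begin{remark}
Under the hypothesis of (3), Theorem~\ref{th:main} also allows $m=\max\{0,-\theta-k\}$. This gives the same parameters in a strictly smaller dimension whenever $k\ge1$ and $\theta<k(q-1)$.
\end{remark}

\begin{remark}
The definition of $\Gamma_t$ does not involve $qk+m-r$ of the coordinates, so each $P_t$ can be partitioned into faces of that dimension. In case (3), these are $qk$-faces, and the value of $r$ for the new coloring is unchanged. Hence (3) can be iterated, which gives \cite[Corollary~4.15]{BKMTV}.
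\end{remark}

\subsection{Splitting construction II}

The same count works when the alphabet is enlarged instead of the length.

\begin{theorem}\label{th:alph}
Take a weighted partition of $H(n,q)$ of total weight $q\ell$, and mark any cells that can be partitioned into $(n-\ell)$-faces. Then, for every $p\ge1$, the graph $H(n,pq)$ has a weighted partition with $p$ cells of weight $w$ for each marked cell of weight $w$, and one cell of weight $pw$ for each unmarked cell of weight $w$. The cells that come from marked ones can be partitioned into $(n-\ell)$-faces.
\end{theorem}

\begin{proof}
Use the alphabet $\Z_q\times\Z_p$, write a vertex as $v=(x,u)\in\Z_q^n\times\Z_p^n$, and put $X(v)=x$. Then $(*)$ holds with $p$ neighbors in place of $q$ and with $u_i$ in place of $\lambda(y^i)$. This settles the unmarked cells. For a face $\Gamma$ with the set $I$ of $\ell$ fixed positions, put
\[
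\Gamma_t=\Big\{(x,u)\ \Big|\ x\in\Gamma,\ \sum_{i\in I}u_i=t\Big\},\qquad t\in\Z_p.
\]
This is a disjoint union of $(n-\ell)$-faces. Claim (a) holds as before. Claim (b) holds with $r=\ell$, since a vertex of $X^{-1}(\Gamma)\setminus\Gamma_t$ enters $\Gamma_t$ only by correcting one $u_i$, $i\in I$, and keeping $x$. For $k=n-\ell$ and $\theta=n(q-1)-q\ell$ we have $k(q-1)-\theta=\ell$, so the count~\eqref{eq:count} applies.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.16]{BKMTV}}]\label{c:alph}
If the complement of a $1$-perfect code in $H(q+1,q)$ can be partitioned into lines, then $H(q+1,pq)$ has a $((q^2-1)(p-\tau),\;(q^2-1)\tau+p)$-coloring for all $p\ge1$ and $0\le\tau\le p-1$. Its second eigenvalue is $q(p-1)-1$.
\end{corollary}

\begin{proof}
The code and its complement have weights $1$ and $q^2-1$, so $\ell=q$. Mark the complement, and merge the resulting cell of weight $p$ with $\tau$ of the cells of weight $q^2-1$. The second eigenvalue is $(q+1)(pq-1)-pq^2$.
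\end{proof}

Such partitions into lines are known for $q=2,3$~\cite{BKMTV} and for $q=4$~\cite{Kro:CR}.

\section{Admissible parameters}\label{s:param}

For completeness, we also derive the admissibility theorems of~\cite{BKMTV}. The existence part follows from Theorem~\ref{th:main}. The converse is the standard orthogonal-array argument, which goes back to Delsarte~\cite{Delsarte}.

\begin{theorem}[{\cite[Theorems~5.2 and~5.4]{BKMTV}}]
Let $q$ be a prime power, let $b,c\ge1$, and put $g=\gcd(b,c)$. If $b+c=gq^e$ for an integer $e$, then $H(n,q)$ has a $(b,c)$-coloring for some $n$, and the least such $n$ satisfies
\[
\max\Big\{\frac b{q-1},\ \frac{b+c}q+e-1\Big\}\le n\le\frac{b+c-g}{q-1}.
\]
If $q$ is prime and $(b+c)/g$ is not a power of $q$, then no $H(n,q)$ has a $(b,c)$-coloring.
\end{theorem}

\begin{proof}
The sum of the coordinates partitions $H(g,q)$ into $q$ cells of weight $g$, with $\theta=-g$. The Hamming code of length $q+1$ is $1$-perfect, so we can apply Theorem~\ref{th:main} $e-1$ times with $k=0$, $m=g$, and all cells marked. The eigenvalue remains $-g$. We obtain $q^e$ cells of weight $g$ in dimension $g(q^e-1)/(q-1)$, and we merge $c/g$ of them.

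Conversely, take a $(b,c)$-coloring of $H(n,q)$. Clearly $b\le n(q-1)$. Let $A_t$ be the adjacency matrix of $H(t,q)$. By~\eqref{eq:inside}, the indicator $\chi$ of the first color satisfies $A_n\chi=\theta\chi+c$. Suppose that $0\le t\le n$ and $qt<b+c$. Summing over the last $n-t$ coordinates turns $\chi$ into an integer-valued function $D$ on $\Z_q^t$ with
\[
(A_t+t)D+(b+c-qt)D=cq^{n-t}.
\]
The matrix $A_t+t$ is positive semidefinite, being the sum of the all-ones matrices of the lines. So the solution is unique, and it is the constant $cq^{n-t}/(b+c)$. Hence $(b+c)/g$ divides $q^{n-t}$. The case $t=0$ proves the claim on prime $q$. The case $t=n$ is impossible, so $b+c\le qn$. If $b+c=gq^e$, we may thus take $t=(b+c)/q-1$, which gives $n-t\ge e$.
\end{proof}

\begin{example}
The complement of the code $\{000,111\}$ in $H(3,2)$ is the union of the lines $\{001,011\}$, $\{010,110\}$, and $\{100,101\}$. Theorem~\ref{th:alph} with $p=2$ gives a partition of $H(3,4)$ with weights $2,3,3$ and $\theta=1$, in which both cells of weight $3$ can be partitioned into lines. Mark these two cells and apply Theorem~\ref{th:main} with $q=4$, $k=1$, $m=0$. This partitions $H(12,4)$ into one cell of weight $8$ and eight cells of weight $3$. By Lemma~\ref{l:merge}, $H(12,4)$ has a $(32-3\tau,3\tau)$-coloring for $\tau=1,\ldots,8$. Up to the order of the colors, this improves the following upper bounds on the least dimension; ``?'' means that~\cite{BKMTV} has no coloring in any dimension.
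\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$(b,c)$ & $(29,3)$ & $(23,9)$ & $(17,15)$ & $(21,11)$\\\hline
\cite[Section~A.2]{BKMTV} & 14 & 14 & ? & ?\\\hline
this example & 12 & 12 & 12 & 12\\\hline
\end{tabular}
\end{center}
\end{example}

\section{Conclusion}

Both splitting constructions rest on the count~\eqref{eq:count}: a vertex loses the $k(q-1)$ neighbors in its own face and gains the $r$ neighbors supplied by the equation of that face. The hypothesis on perfect codes in Theorem~\ref{th:main} cannot be removed, because Corollary~\ref{c:main}(1) turns the $(q-1,1)$-coloring of $H(1,q)$ into a $1$-perfect code in $H(q+1,q)$. Three of the lines marked ``?'' in the table of~\cite{BKMTV} for $q=4$ are not reached by our example, namely $(19,13)$, $(25,7)$, and $(27,5)$.

\begin{thebibliography}{9}

\bibitem{BCGG}
R.~A. Bailey, P.~J. Cameron, A.~L. Gavrilyuk, and S.~V. Goryainov.
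Equitable partitions of Latin-square graphs.
\emph{J. Comb. Des.}, 27(3):142--160, 2019. arXiv:1802.01001.

\bibitem{BKMTV}
E.~A. Bespalov, D.~S. Krotov, A.~A. Matiushev, A.~A. Taranenko, and K.~V. Vorob'ev.
Perfect $2$-colorings of Hamming graphs.
\emph{J. Comb. Des.}, 29(6):367--396, 2021. Statements are numbered as in arXiv:1911.13151.

\bibitem{Delsarte}
P.~Delsarte.
\emph{An Algebraic Approach to the Association Schemes of Coding Theory}.
Philips Res. Rep. Suppl. 10, 1973.

\bibitem{FDF}
D.~G. Fon-Der-Flaass.
Perfect $2$-colorings of a hypercube.
\emph{Sib. Math. J.}, 48(4):740--745, 2007.

\bibitem{Kro:CR}
D.~S. Krotov.
On the existence of some completely regular codes in Hamming graphs.
In \emph{2024 IEEE International Symposium on Information Theory}, 121--126. arXiv:2312.08360.

\bibitem{Kro:deg}
D.~S. Krotov.
Low-degree colorings without non-essential arguments.
arXiv:2412.04461.

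\bibitem{KroPot}
D.~S. Krotov and V.~N. Potapov.
Completely regular codes and equitable partitions.
Chapter~1 in \emph{Completely Regular Codes in Distance-Regular Graphs}. Chapman \& Hall, 2025.

\bibitem{Phelps}
K.~T. Phelps.
A general product construction for error correcting codes.
\emph{SIAM J. Algebraic Discrete Methods}, 5(2):224--228, 1984.

\bibitem{Potapov}
V.~N. Potapov.
\emph{Perfect Combinatorial Structures in Coding Theory and Cryptography}.
arXiv:2609.09225, 2026.

\end{thebibliography}

\end{document}
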